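\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[teo]{Example}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\ot{\otimes}
\def\wh{\widehat}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\Tor{\mathrm{Tor}}
\def\VdB{\mathrm{VdB}}
\def\wVdB{\mathrm{wVdB}}
\def\FP{\mathrm{FP}}
\def\hd{\mathrm{hd}}
\def\op{\mathrm{op}}
\def\id{\mathrm{id}}
\def\half{{\lfloor n/2\rfloor}}

\title{Hochschild duality, smash products and finiteness up to the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $H$ be a Hopf algebra with bijective antipode, and let $B$ be a smash
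product $A\#H$ or, more generally, a faithfully flat $H$-Galois extension of
$A$. Suppose that $B$ has Van den Bergh duality in dimension $n$, and that $A$
has a projective bimodule resolution which is finitely generated in degrees at
most $n/2$. We prove that $A$ and $H$ then satisfy all of Van den Bergh's
conditions, except possibly finiteness of the Hochschild dimension, in
dimensions adding up to $n$. The converse holds whenever $B$ has finite
Hochschild dimension. No homological hypothesis is placed on $H$.

We also work out an example which shows that the bound $\half$ is optimal for
every $n\geq2$, already for $H=k[t]$.
\end{abstract}

\section*{Introduction}

This paper is about the behaviour, under smash products, of Van den Bergh's
duality \cite{VdB} between Hochschild homology and cohomology. Let $\VdB(n)$ be
the class of algebras having this duality in dimension $n$. Farinati \cite{F}
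proved that $A\#H\in\VdB(a+d)$ if $A\in\VdB(a)$ and $H\in\VdB(d)$ has
dualizing bimodule $H$. Le Meur \cite{LM} removed the condition on the
dualizing bimodule and obtained a converse: if the antipode is bijective and
\emph{both $A$ and $H$ are homologically smooth}, then $A\#H$ has the duality if
and only if $A$ and $H$ have it. For a faithfully flat $H$-Galois extension
$A\subset B$, Le Clainche \cite{LC} showed that smoothness passes from $A$ and
$H$ to $B$, and Zhu \cite{Zhu} showed the same for the skew Calabi--Yau
property.

We determine how much of the smoothness hypothesis is needed. The answer
(theorem \ref{teomain}), for all faithfully flat Galois extensions over Hopf
algebras with bijective antipode, is that nothing is needed on $H$, and that $A$
only has to be of type $\FP_\half$ as a bimodule. Under this assumption,
\[
B\in\VdB(n)\iff
\left\{\begin{array}{l}
A\in\wVdB(a)\text{ and }H\in\wVdB(d)\text{ with }a+d=n,\\
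\text{and $B$ has finite Hochschild dimension.}
\end{array}\right.
\]
The class $\wVdB$ is defined like $\VdB$, but infinite Hochschild dimension is
allowed. It cannot be avoided in general (example \ref{exweak}), although it
often can in particular cases (corollaries \ref{corocoss} and
\ref{corograded}). For $n\leq3$ the assumption holds for every finitely
generated algebra $A$. The last section shows that $\half$ cannot be lowered
for any $n\geq2$.

The model for this statement comes from topology. In a fibration of finitely
dominated spaces, the total space satisfies Poincar\'e duality if and only if
the base and the fibre do \cite{Go}. A theorem of Hillman and Kochloukova
(\cite[Theorem 1.19]{Hi}, \cite{HK}) says that a normal subgroup of type
$\FP_\half$ in an $n$-dimensional Poincar\'e duality group is a Poincar\'e
duality group, \emph{provided that the quotient is one}. Over a field, our
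result removes the hypothesis on the quotient (corollary \ref{corogroups}). For
coverings of manifolds which are not aspherical some such hypothesis is
necessary, as Su and Wu observe in \cite[Section 2]{SW}.

Section 1 sets up the complexes that we use. Section 2 treats the case where
$A$ is of type $\FP_\infty$; it relies on the Hopf module structure of
$H^\bullet(A,B^e)$, which is due to Zhu \cite{Zhu}. Section 3 is the main step,
from $\FP_\half$ to $\FP_\infty$. As in \cite{Hi,HK}, it starts by applying the
duality to coinduced modules. Two more ingredients are needed. One is a Hopf
algebra version of Strebel's lemma \cite{Str} on the coinvariants of coinduced
modules, which deals with the middle degree. The other is an application of a
theorem of Hilton and Rees \cite{HR}, which takes the place of the hypothesis
on the quotient.

\subsection*{General notations}

The field $k$ is arbitrary. Algebras are nonzero $k$-algebras, and $\ot$ and
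$\Hom$ are taken over $k$. We identify $B$-bimodules with left, and also with
right, modules over $B^e=B\ot B^{\op}$. We write
$H^\bullet(B,M)=\Ext^\bullet_{B^e}(B,M)$ and
$H_\bullet(B,M)=\Tor_\bullet^{B^e}(M,B)$. The Hochschild dimension $\hd(B)$ is
the projective dimension of $B$ over $B^e$. It is an upper bound for the global
dimension. For a Hopf algebra or a connected graded algebra, it equals the
projective dimension of the trivial module $k$, on either side.

A module is of {\bf type $\FP_m$}, where $0\le m\le\infty$, if it has a free
resolution which is finitely generated in each degree $\le m$. Type
$\FP_\infty$ is equivalent to type $\FP_m$ for all finite $m$. An
\emph{algebra} is of type $\FP_m$ if it is so as a bimodule over itself. Every
algebra is of type $\FP_0$, and finitely generated algebras are of type
$\FP_1$.

Throughout, $H$ is a Hopf algebra with {\bf bijective antipode} $S$, counit
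$\epsilon$ and augmentation ideal $H^+$. Bijectivity is automatic when $H$ has
Van den Bergh duality \cite{LM}. Coproducts are written $h_1\ot h_2$, right
coactions $b_0\ot b_1$, and left coactions $x_{-1}\ot x_0$. The trivial right
module is $k_H$, and
\[
I^p:=\Ext^p_H(k_H,H),
\]
which is a left $H$-module.

\section*{Van den Bergh duality and its weak form}

We write $B\in\wVdB(n)$ if $B$ is of type $\FP_\infty$, $H^i(B,B^e)=0$ for
$i\neq n$, and the bimodule $U_B:=H^n(B,B^e)$ is invertible. We write
$B\in\VdB(n)$ if moreover $\hd(B)<\infty$. Recall from Morita theory that a
$B$-bimodule $X$ is invertible if and only if $X_B$ is a progenerator (a
finitely generated projective generator) and $B\to\End(X_B)$ is bijective. We
use the duality theorem in the following form.

\begin{teo}[\cite{VdB}]\label{teodual}
If $B\in\VdB(n)$, there are isomorphisms, natural in the bimodule $M$,
\[
H^s(B,M)\cong\Tor_{n-s}^{B^e}(M,U_B)\cong H_{n-s}(B,M\ot_BU_B).
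\]
In particular $\hd(B)=n$.
\end{teo}

\section{Galois extensions}

In sections 1 to 4, $A\subset B$ is a {\bf faithfully flat $H$-Galois
extension}. This means that $B$ is a right $H$-comodule algebra with
subalgebra of coinvariants $A$, and that
\begin{itemize}
\item the map $\beta:B\ot_AB\to B\ot H$, $b\ot c\mapsto bc_0\ot c_1$, is
bijective;
\item $B$ is faithfully flat as a left and as a right $A$-module.
\end{itemize}
The basic example is $A\subset A\#H$, for an $H$-module algebra $A$; it
includes $k\subset H$.

We need two standard facts; see \cite[Theorem I]{Sch} and
\cite[Theorem 5.6]{SS}, or the summary in \cite[Section 2]{Zhu}. First, $B$ is
projective over $A$ on both sides. Second, the coinvariants of $B\ot_AN$ are
$N$ for every left $A$-module $N$, and similarly for right modules. We also use
the element $h^{[1]}\ot h^{[2]}:=\beta^{-1}(1\ot h)$, which satisfies
\begin{align}
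h^{[1]}\ot_A(h^{[2]})_0\ot(h^{[2]})_1&=(h_1)^{[1]}\ot_A(h_1)^{[2]}\ot h_2,
\label{tr1}\\
(h^{[1]})_0\ot_Ah^{[2]}\ot(h^{[1]})_1&=(h_2)^{[1]}\ot_A(h_2)^{[2]}\ot S(h_1).
\label{tr2}
\end{align}

Put $T:=B\ot_AB=B^e\ot_{A^e}A$. The formula
$h(b\ot c)=bh^{[1]}\ot h^{[2]}c$ defines a left action of $H$ on $T$ by
bimodule maps. Under $\beta$ it becomes left multiplication on the factor $H$.
So $T$ is free over $H$, and $k\ot_HT\cong B$.

\begin{lem}\label{lemdesc}
Let $\Phi$ be an exact faithful functor from $\Lambda$-modules to $R$-modules
which preserves direct sums, and let $V$ be a $\Lambda$-module. Assume that
$\Phi(\Lambda)$ is of type $\FP_m$.
\begin{enumerate}
\item If $r\le m$ and $V$ is of type $\FP_r$, then so is $\Phi(V)$.
\item If $r\le m+1$ and $\Phi(V)$ is of type $\FP_r$, then so is $V$.
\end{enumerate}
\end{lem}
\begin{proof}
For $r=0$ the first part is clear. For the second, $\Phi(V)$ is the directed
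union of the $\Phi(V')$ with $V'\subset V$ finitely generated. So it equals one
of them, and $V=V'$ by faithfulness.

For $r\ge1$ choose an exact sequence $0\to V'\to\Lambda^s\to V\to0$ and apply
$\Phi$. Both parts follow by induction from the usual rules
\cite[Proposition 1.4]{Bi} for an exact sequence $0\to Y'\to Y\to Y''\to0$: if
$Y$ is $\FP_r$ and $Y'$ is $\FP_{r-1}$, then $Y''$ is $\FP_r$; if $Y''$ is
$\FP_r$ and $Y$ is $\FP_{r-1}$, then $Y'$ is $\FP_{r-1}$.
\end{proof}

Taking $\Phi=B^e\ot_{A^e}-$, and then $\Phi=-\ot_HT$, we obtain:

\begin{coro}\label{corodesc}
The algebra $A$ is of type $\FP_m$ if and only if the $B^e$-module $T$ is. When
this holds, $B$ is of type $\FP_m$ if $k_H$ is, and $k_H$ is of type
$\FP_{m+1}$ if $B$ is.
\end{coro}

Fix a projective bimodule resolution $P_\bullet\to B$ and a free resolution
$L_\bullet\to k_H$. The complex
\[
Q_\bullet:=P_\bullet\ot_BT=P_\bullet\ot_AB\cong P_\bullet\ot H
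\]
is a projective bimodule resolution of $T$, because $T$ is projective over $B$
on both sides. It is a complex of free left $H$-modules with
$k\ot_HQ_\bullet=P_\bullet$. Hence $L_\bullet\ot_HQ_\bullet$ is a projective
bimodule resolution of $B$. For a $B$-bimodule $M$ put
\[
C^\bullet(M):=\Hom_{B^e}(Q_\bullet,M),\qquad
C_\bullet(M):=M\ot_{B^e}Q_\bullet.
\]
These are complexes of right and of left $H$-modules, respectively. By flat
base change they compute $\Ext^\bullet_{B^e}(T,M)=H^\bullet(A,M)$ and
$\Tor_\bullet^{B^e}(M,T)=H_\bullet(A,M)$. Moreover
\begin{equation}\label{stefan}
H^j(B,M)=H^j\big(\Hom_H(L_\bullet,C^\bullet(M))\big),\qquad
H_j(B,M)=H_j\big(L_\bullet\ot_HC_\bullet(M)\big).
\end{equation}
The first formula gives \c{S}tefan's spectral sequence \cite{St},
\begin{equation}\label{ss}
\Ext^p_H(k,H^q(A,M))\Longrightarrow H^{p+q}(B,M).
\end{equation}
The action of $h\in H$ on $H^\bullet(A,-)$ is a morphism of $\delta$-functors
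on $B$-bimodules. In degree zero it is $e\mapsto h^{[1]}eh^{[2]}$.

\section{Duality}

In this section $A$ is of type $\FP_\infty$. The cohomology of $B\ot B$ is
taken for the outer structure $b(x\ot y)c=bx\ot yc$. It is a bimodule through
the inner structure, in which $b$ on the left and $c$ on the right send
$x\ot y$ to $xc\ot by$. Put
\[
U^q:=H^q(A,A\ot A),\qquad E^q:=H^q(A,B\ot B),\qquad X^q:=E^q/E^qH^+.
\]
By naturality, the right action of $H$ on $E^q$ commutes with the bimodule
structure, so $X^q$ is a $B$-bimodule. Since $A$ is of type $\FP_\infty$ and
$B^e$ is flat over $A^e$, we have
\[
E^q=B\ot_AU^q\ot_AB.
\]

\begin{lem}[compare \cite{Zhu}]\label{lemhopf}
The right $H$-module $E^q$ is free. The natural map $U^q\to X^q$ induces
isomorphisms $U^q\ot_AB\cong X^q\cong B\ot_AU^q$. For every left $H$-module
$I$:
\begin{enumerate}
\item $E^q\ot_HI$ is a direct sum of $\dim I$ copies of $X^q$ as a left
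$B$-module;
\item $E^q\ot_HI\cong X^q\ot I$ as bimodules, where
$b(x\ot i)c=b_0xc\ot b_1i$.
\end{enumerate}
\end{lem}
\begin{proof}
For a $B$-bimodule $M$, make $M\ot H\ot H$ a bimodule by
\[
b(z\ot x\ot y)c=b_0zc_0\ot b_1x\ot yc_1.
\]
Over $A^e$ this is a direct sum of copies of $M$, so
$H^q(A,M\ot H\ot H)=H^q(A,M)\ot H\ot H$. The action of $H$ on this space is
\begin{equation}\label{action}
(e\ot x\ot y)h=eh_2\ot S(h_1)x\ot yh_3.
\end{equation}
For $q=0$ this follows from \eqref{tr1} and \eqref{tr2}. For fixed $x,y,h$,
both sides are morphisms of $\delta$-functors of $M$ whose source is the
universal $\delta$-functor $\Ext^\bullet_{B^e}(T,M)$. So \eqref{action} holds
for all $q$.

The coactions on the second and on the first factor of $B\ot B$ induce
coactions $\rho(e)=e_0\ot e_1$ and $\rho'(e)=e_{0'}\ot e_{1'}$ on $E^q$. On
$B\ot_AU^q\ot_AB$ they are the coactions on the left and on the right copy of
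$B$, respectively. Their coinvariants are therefore $U^q\ot_AB$ and
$B\ot_AU^q$. The map $b\ot c\mapsto b_0\ot c_0\ot b_1\ot c_1$ is a bimodule map
$B\ot B\to(B\ot B)\ot H\ot H$, so \eqref{action} gives
\[
\rho(eh)=e_0h_1\ot e_1h_2,\qquad \rho'(eh)=e_{0'}h_2\ot S(h_1)e_{1'}.
\]
Thus $E^q$ is a Hopf module over $H$ for $\rho$, and a Hopf module over
$H^{\mathrm{cop}}$ for $e\mapsto e_{0'}\ot S^{-1}(e_{1'})$. By the fundamental
theorem of Hopf modules \cite[1.9.4]{Mo}, the action gives bijections
\[
(U^q\ot_AB)\ot H\longrightarrow E^q\longleftarrow(B\ot_AU^q)\ot H.
\]
The first is right $B$-linear and the second is left $B$-linear. This proves
everything except part 2. After identifying $U^q\ot_AB$ with $X^q$, the inverse
of the first bijection is $e\mapsto\overline{e_0}\ot e_1$. It sends $bec$ to
$b_0\overline{e_0}c\ot b_1e_1$, and part 2 follows by applying $-\ot_HI$.
\end{proof}

\begin{lem}\label{leminv}
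Write $U=U^q$ and $X=X^q$. The $B$-bimodule $X\ot I$ of lemma \ref{lemhopf} is
invertible if and only if $\dim I=1$ and $U$ is an invertible $A$-bimodule.
\end{lem}
\begin{proof}
Assume that $X\ot I$ is invertible. As a right module it is a direct sum of
$\dim I$ copies of $X$, so $0<\dim I<\infty$ and $X_B$ is a progenerator. Let
$\pi:H\to\End(I)$ and $\ell:B\to\End(X_B)$ be the left actions. The bijection
$B\to\End((X\ot I)_B)$ factors as
\[
B\xrightarrow{\ \gamma\ }B\ot\End(I)\xrightarrow{\ \ell\ot\id\ }
\End(X_B)\ot\End(I),\qquad\gamma(b)=b_0\ot\pi(b_1).
\]
By part 1 of lemma \ref{lemhopf}, $X$ is a faithful left module, so $\ell$ is
injective. Hence $\gamma$ is bijective. Given $t\in\End(I)$, choose $b$ with
$b_0\ot\pi(b_1)=1\ot t$. Applying the coaction we get
$b_0\ot b_1\ot\pi(b_2)=1\ot1\ot t$, and so
\[
b\ot\id=b_0\ot\pi(S(b_1))\pi(b_2)=1\ot t.
\]
Every endomorphism of $I$ is thus a scalar, and $\dim I=1$.

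When $\dim I=1$, with character $\chi$, the bimodule $X\ot I$ is $X$ with its
left action twisted by the automorphism $b\mapsto b_0\chi(b_1)$. So it remains
to prove that $X$ is invertible if and only if $U$ is.

If $U_A$ is a progenerator, so is $X_B=U\ot_AB$. Conversely, let $X_B$ be a
progenerator. Then $U_A$ is finitely presented, by lemma \ref{lemdesc} for
$-\ot_AB$. The functor
\[
B\ot_A(U\ot_A-)\cong X\ot_B(B\ot_A-)
\]
is exact and faithful, hence so is $U\ot_A-$. Therefore $U_A$ is projective. It
is a generator, because its trace ideal $\tau$ satisfies $U\ot_AA/\tau=0$.

When these equivalent conditions hold,
\[
\End(X_B)=\Hom_{A^{\op}}(U,B\ot_AU)=B\ot_A\End(U_A),
\]
and $\ell$ is obtained by applying $B\ot_A-$ to $A\to\End(U_A)$. By faithful
flatness, one of these two maps is bijective if and only if the other is.
\end{proof}

\begin{teo}\label{teoweak}
\begin{enumerate}
\item $H\in\wVdB(d)$ if and only if $k_H$ is of type $\FP_\infty$, $I^p=0$ for
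$p\ne d$, and $\dim I^d=1$.
\item Let $A$ be of type $\FP_\infty$. Then $B\in\wVdB(n)$ if and only if
$A\in\wVdB(a)$ and $H\in\wVdB(d)$ for some $a,d$ with $a+d=n$. In that case
$U_B\cong X^a\ot I^d$; in particular $U_B\cong U_A\ot_AB$ as $A$-$B$-bimodules.
\end{enumerate}
\end{teo}
\begin{proof}
We prove part 2 with ``$H\in\wVdB(d)$'' replaced by the condition in part 1.
Part 1 is then the special case $k\subset H$.

By corollary \ref{corodesc}, $B$ is of type $\FP_\infty$ if and only if $k_H$
is, so we may assume that both are. The cohomology modules $E^q$ of
$C^\bullet(B\ot B)$ are free over $H$. Lifting bases to cocycles gives an
$H$-linear quasi-isomorphism from $E^\bullet$, with zero differential, to
$C^\bullet(B\ot B)$. Also $\Ext^p_H(k,E^q)=E^q\ot_HI^p$, because $k_H$ is of
type $\FP_\infty$ and $E^q$ is free. By \eqref{stefan}, as vector spaces,
\[
H^j(B,B^e)\cong\bigoplus_{p+q=j}X^q\ot I^p.
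\]
By faithful flatness, $X^q=0$ if and only if $U^q=0$. So $H^\bullet(B,B^e)$ is
nonzero in exactly one degree $n$ if and only if $U^\bullet$ and $I^\bullet$
are nonzero in exactly one degree each, say $a$ and $d$, with $a+d=n$. The
spectral sequence \eqref{ss} then has a single nonzero term. Since it is
natural in $M$, it gives an isomorphism of bimodules
$H^n(B,B^e)\cong E^a\ot_HI^d$. Lemmas \ref{lemhopf} and \ref{leminv} finish
the proof.
\end{proof}

\section{Finiteness}

We now drop the assumption that $A$ is of type $\FP_\infty$. We will recover it
from the duality for $B$ and finiteness of $A$ up to the middle dimension
(theorem \ref{teofin}).

\subsection{A linear equation}

For a group algebra, the next lemma amounts to pushing a function to infinity
along the Cayley graph, as in \cite{Str}. Finite dimensional subcomodules play
the part of finite subsets. We do not assume that $H$ is finitely generated as
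an algebra.

\begin{lem}\label{lemeq}
Assume that $H$ is infinite dimensional and that $H^+$ is a finitely generated
right ideal. Then there are $v_1,\dots,v_r\in H$ with the following property.
For every vector space $Z$, all $\phi_1,\dots,\phi_r\in\End(Z)$ and every
$g\in\Hom(H,Z)$, there exist $g_1,\dots,g_r\in\Hom(H,Z)$ such that
\begin{equation}\label{eq}
g(x)=\sum_{i=1}^r\big(g_i(xv_i)-\phi_i\,g_i(x)\big)\qquad\text{for all }x.
\end{equation}
\end{lem}
\begin{proof}
Let $V_0$ be a finite dimensional subcoalgebra containing $1$ and generators of
the right ideal $H^+$. Let $v_1,\dots,v_r$ be a basis of the subcoalgebra
$V:=V_0+S(V_0)$. Denote by $K_0$ and $K$ the subalgebras generated by $V_0$ and
by $V$; both are subbialgebras.

The algebra $K_0$ is infinite dimensional. Otherwise $\id_{K_0}$, which is not
a zero divisor for convolution, would be invertible in $\Hom(K_0,K_0)$. Then
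$K_0$ would be a finite dimensional Hopf algebra, and it would contain a right
integral $t\neq0$ \cite[2.1.3]{Mo}. We would have $tH^+=tK_0^+H=0$. But a Hopf
algebra with a nonzero finite dimensional right ideal is finite dimensional
\cite{Sw}.

Let $N$ be a left $H$-comodule and right $K$-module, of at most countable
dimension, such that
\[
(xc)_{-1}\ot(xc)_0=x_{-1}c_1\ot x_0c_2\qquad(x\in N,\ c\in K).
\]
We first solve \eqref{eq} for maps defined on $N$. Call a finite dimensional
subspace $Y\subset N$ \emph{closed} if it contains every finite dimensional
subspace $W$ such that $WV\subset W+YV$.

\medskip\noindent
\emph{Step 1: the zero subspace is closed, and every finite dimensional
subcomodule $N_0$ lies in a closed subspace.}

Let $\mathcal Y$ be the set of finite dimensional subcomodules $Y\supset N_0$
with $YV\subset Y+N_0V$. It contains $N_0$. Choose $Y\in\mathcal Y$ with
$\dim(Y\cap N_0V^2)$ maximal; if $N_0=0$, choose $Y=0$.

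We claim that $Y$ is a maximal element of $\mathcal Y$. Suppose that
$Y\subsetneq Y'\in\mathcal Y$. By the choice of $Y$ we have
$Y'\cap(Y+N_0V^2)=Y$. Consider the finite dimensional left coideal
\[
J:=\mathrm{span}\{x_{-1}\lambda(x_0)\ :\ x\in Y',\ \lambda\in N^*,\
\lambda(Y)=0\}\subset H.
\]
Only the restriction of $\lambda$ to $Y'$ matters, so we may always take
$\lambda$ to vanish on $Y+N_0V^2$. For $c\in V_0$,
\[
x_{-1}c\,\lambda(x_0)=(xc_1)_{-1}\,\lambda\big((xc_1)_0S(c_2)\big).
\]
The right side is a sum of terms $y_{-1}\mu(y_0)$, where
$y\in Y'V\subset Y'+N_0V$ and $\mu=\lambda(-\cdot v)$ with $v\in V$. Such a
$\mu$ vanishes on $Y$ and on the subcomodule $N_0V$, so these terms lie in $J$.
Hence $JK_0\subset J$. As $Y'\neq Y$, some $j\in J$ has $\epsilon(j)=1$. Then
$c=S(j_1)j_2c$ for all $c\in K_0$, with $j_2c\in J$. So $K_0$ is contained in a
finite sum of left multiples of $J$. This contradicts $\dim K_0=\infty$ and
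proves the claim.

To see that $Y$ is closed, let $W$ be finite dimensional with
$WV\subset W+YV$. Replacing $W$ by $W+Y$, we have $Y\subset W$ and
$WV\subset W+N_0V$. The subcomodule $Y'$ generated by $W$ is finite
dimensional, and it is spanned by the elements $\lambda(x_{-1})x_0$ with
$x\in W$ and $\lambda\in H^*$. For $c\in V$,
\[
\lambda(x_{-1})\,x_0c=\lambda\big((xc_2)_{-1}S^{-1}(c_1)\big)\,(xc_2)_0
\in Y'+N_0V.
\]
So $Y'\in\mathcal Y$, and $W\subset Y'=Y$.

\medskip\noindent
\emph{Step 2: let $Y$ be closed and $W\supset Y$ finite dimensional. If
$g_1,\dots,g_r:N\to Z$ satisfy \eqref{eq} on $Y$, they can be modified, without
changing them on $YV$, so as to satisfy \eqref{eq} on $W$.}

We use induction on $\dim W$. If $W\ne Y$, put
$W':=\{x\in W:xV\subset W+YV\}$. Then $Y\subset W'\subsetneq W$, because $Y$ is
closed. So we may assume that \eqref{eq} holds on $W'$. The left side minus the
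right side of \eqref{eq} is then a linear map $e:W/W'\to Z$. By the definition
of $W'$, the map
\[
W/W'\longrightarrow\big(N/(W+YV)\big)^r,\qquad x\mapsto(xv_1,\dots,xv_r)
\]
is injective. So there are linear maps $e_i:N\to Z$, vanishing on $W+YV$, with
$e(x)=\sum_ie_i(xv_i)$ for $x\in W$. Replace $g_i$ by $g_i+e_i$.

\medskip\noindent
\emph{Step 3: conclusion.}

By step 1, $N$ is the union of a chain of closed subspaces
$0=Y_0\subset Y_1\subset\cdots$. Step 2 gives a solution on each $Y_{j+1}$
which agrees with the previous one on $Y_jV\supset Y_j$. The limit is a
solution on $N$.

Finally, consider the pairs formed by a left coideal $H'\subset H$ with
$H'K\subset H'$ and maps $g_i:H'\to Z$ satisfying \eqref{eq} on $H'$. By Zorn's
lemma there is a maximal pair. If $H'\neq H$, take a finite dimensional left
coideal $W\not\subset H'$, and extend the $g_i$ linearly to $H'+WK$. The
difference of the two sides of \eqref{eq} is a linear map on $N=(H'+WK)/H'$,
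which has at most countable dimension. Solving \eqref{eq} on $N$ for this map,
and adding the solution to the $g_i$, we contradict maximality.
\end{proof}

\subsection{Coinduced bimodules}

For a $B$-bimodule $M$, let $\wh M$ be the bimodule of left $B$-linear maps
$T\to M$. By means of $\beta$,
\[
\wh M=\Hom(H,M),\qquad(bfc)(x)=b_0f(xb_1)c.
\]
We have $\Hom_{B^e}(P_\bullet,\wh M)=\Hom_{B^e}(T\ot_BP_\bullet,M)$, and
$T\ot_BP_\bullet$ is a projective bimodule resolution of $T$. So, naturally in
$M$,
\begin{equation}\label{shapiro}
H^s(A,M)\cong H^s(B,\wh M).
\end{equation}
We now compute the \emph{homology} of $\wh M$ in low degrees.

\begin{prop}\label{propcoind}
Let $m\geq0$ be an integer. Assume that $H$ is infinite dimensional, that $A$
is of type $\FP_m$, and that $k_H$ is of type $\FP_{m+1}$. For $j\le m$ there
are isomorphisms, natural in the $B$-bimodule $M$,
\[
H_j(B,\wh M)\cong\bigoplus_{p+q=j}\Hom\big(I^p,H_q(A,M)\big).
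\]
\end{prop}
\begin{proof}
\emph{Step 1: a comparison map.}
Put $D:=B\ot A^{\op}$. Since $Q_\bullet=B^e\ot_DP_\bullet$, we have
\[
C_\bullet(M)=M\ot_DP_\bullet,\qquad h(z\ot p)=h^{[2]}z\ot ph^{[1]}.
\]
As a right $D$-module, $\wh M$ is a product of copies of $M$. So for each left
$D$-module $F$ there is a natural map
\[
\theta:\wh M\ot_DF\to\Hom(H,M\ot_DF),\qquad\theta(f\ot p)(x)=f(x)\ot p,
\]
which is bijective when $F$ is finitely generated and free.

The complex $P_\bullet$ is a projective $D$-resolution of $B=D\ot_{A^e}A$. As
$A$ is of type $\FP_m$ and $D$ is flat over $A^e$, there is also a free
$D$-resolution $F_\bullet\to B$ with $F_0,\dots,F_m$ finitely generated. Choose
mutually inverse homotopy equivalences $\iota:F_\bullet\to P_\bullet$ and
$\pi:P_\bullet\to F_\bullet$; we use the same letters for the maps they induce.
They show that $\theta:C_\bullet(\wh M)\to\Hom(H,C_\bullet(M))$ is bijective on
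$H_q$ for $q<m$, and surjective on $H_m$.

By \eqref{tr1}, for $w\in C_\bullet(\wh M)$,
\begin{equation}\label{theta}
\theta(hw)(x)=h_1\,\theta(w)(xh_2).
\end{equation}
Define $\Theta(w)(x):=x_1\,\theta(w)(x_2)$. It differs from $\theta$ by an
automorphism of the complex $\Hom(H,C_\bullet(M))$, whose inverse sends $g$ to
$x\mapsto S(x_1)g(x_2)$. By \eqref{theta}, $\Theta$ is $H$-linear for the
action $(hg)(x)=g(xh)$ on its target.

\medskip\noindent
\emph{Step 2: $k\ot_HH_m(A,\wh M)=0$.}
Let $Z$ be the space of $m$-cycles of $M\ot_DF_\bullet$. Through $\theta$, the
space of $m$-cycles of $\wh M\ot_DF_\bullet$ is $\Hom(H,Z)$. So we have a
surjection
\[
\Hom(H,Z)\to k\ot_HH_m(A,\wh M),\qquad g\mapsto[g].
\]
For $h\in H$, let $\phi(h)\in\End(Z)$ be the restriction of the chain map
$\pi h\iota$. It is linear in $h$, though $\phi$ need not be multiplicative. By
\eqref{theta}, the action of $h$ on $H_m(A,\wh M)$ is induced by
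\[
(h*g)(x):=\phi(h_1)\,g(xh_2),
\]
and therefore $[h*g]=\epsilon(h)[g]$. Write $g^v(x):=g(xv)$. Then
\[
(h_1*g^{S(h_2)})(x)=\phi(h_1)\,g(xh_2S(h_3))=\phi(h)\,g(x),
\]
so $[\phi(h)\circ g]=[g^{S(h)}]$. In other words,
$[g^v-\phi(S^{-1}(v))\circ g]=0$ for all $v\in H$ and all $g$. Since $k_H$ is
of type $\FP_1$, lemma \ref{lemeq} applies, with $\phi_i=\phi(S^{-1}(v_i))$. It
says that the elements $g^v-\phi(S^{-1}(v))\circ g$ span $\Hom(H,Z)$.

\medskip\noindent
\emph{Step 3: conclusion.}
Let $\Gamma$ be the cone of $\Theta$. By step 1, $H_q(\Gamma)=0$ for $q\le m$.
Hence $H_j(L_\bullet\ot_H\Gamma)=0$ for $j\le m$, and the natural map
$k\ot_HH_{m+1}(\Gamma)\to H_{m+1}(L_\bullet\ot_H\Gamma)$ is bijective. By
naturality, the connecting map
\[
H_{m+1}(L_\bullet\ot_H\Gamma)\to H_m\big(L_\bullet\ot_HC_\bullet(\wh M)\big)
\]
factors through $k\ot_HH_m(A,\wh M)$, so it is zero by step 2. Together with
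\eqref{stefan}, this shows that $\Theta$ induces isomorphisms
\[
H_j(B,\wh M)\cong H_j\big(L_\bullet\ot_H\Hom(H,C_\bullet(M))\big),
\qquad j\le m.
\]
They are natural in $M$, because $\Theta$ is.

We may take $L_0,\dots,L_{m+1}$ finitely generated. With the usual signs, the
maps
\[
L_p\ot_H\Hom(H,C_q(M))\to\Hom\big(\Hom_H(L_p,H),C_q(M)\big),\qquad
l\ot g\mapsto\big(\lambda\mapsto g(\lambda(l))\big),
\]
form a chain map which is bijective in total degrees $\le m+1$. The complex of
vector spaces $\Hom_H(L_\bullet,H)$ is homotopy equivalent to its cohomology
$I^\bullet$. Fixing one such equivalence gives the result, naturally in $M$.
\end{proof}

\subsection{Finiteness beyond the middle dimension}

At this point nothing is known about the size of the spaces $I^p$, so
proposition \ref{propcoind} may involve infinite products. The next lemma
excludes them.

\begin{lem}\label{lemHR}
Let $\Omega$ be a finitely generated module over a ring $R$. Suppose that
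$\Ext^1_R(\Omega,-)\cong\prod_{i\in\Sigma}\Phi_i$, where each functor $\Phi_i$
commutes with filtered colimits. Then all but finitely many $\Phi_i$ are zero,
and $\Omega$ is finitely presented.
\end{lem}
\begin{proof}
By \cite{HR}, every natural transformation
$\eta:\Ext^1_R(Y,-)\to\Ext^1_R(Y',-)$ is induced by a map $f:Y'\to Y$. We
recall the reason. Let $\xi$ be the class of an exact sequence
$0\to K\to F\to Y\to0$ with $F$ free. Then $\eta(\xi)$ maps to zero in
$\Ext^1_R(Y',F)$, so it equals $f^*\xi$ for some $f$. Every extension of $Y$ is
a pushout of $\xi$, and hence $\eta=f^*$.

Apply this to
\[
\eta:\Ext^1_R\Big(\bigoplus_{\Sigma}\Omega,-\Big)
=\prod_{\Sigma}\Ext^1_R(\Omega,-)
\longrightarrow\prod_{i\in\Sigma}\Phi_i\cong\Ext^1_R(\Omega,-),
\]
the product of the projections $\Ext^1_R(\Omega,-)\to\Phi_i$. Since $\Omega$ is
finitely generated, the map $f:\Omega\to\bigoplus_\Sigma\Omega$ lands in the
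sum over a finite subset $\Sigma_0$. For $i\notin\Sigma_0$, it follows that
$\eta$ vanishes on the $i$-th factor. But $\eta$ maps this factor onto
$\Phi_i$, so $\Phi_i=0$.

Consequently $\Ext^1_R(\Omega,-)$ commutes with filtered colimits. Write
$\Omega=F/K$ with $F$ finitely generated and free. The modules $K/K'$, for
$K'\subset K$ finitely generated, have colimit zero. So for some $K'$ the class
of the projection $K\to K/K'$ in $\Ext^1_R(\Omega,K/K')$ is zero. This
projection then extends to $F$. Hence $K/K'$ is finitely generated, and so is
$K$.
\end{proof}

\begin{teo}\label{teofin}
If $B\in\VdB(n)$ and $A$ is of type $\FP_\half$, then $A$ is of type
$\FP_\infty$.
\end{teo}
\begin{proof}
It is enough to show that type $\FP_m$ implies type $\FP_{m+1}$ whenever
$2m+1\ge n$. By corollary \ref{corodesc}, $T$ is of type $\FP_m$ and $k_H$ is
of type $\FP_{m+1}$. Take a free $B^e$-resolution of $T$ which is finitely
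generated in degrees $\le m$, and let $\Omega$ be its $m$-th syzygy (so
$\Omega=T$ if $m=0$). It is finitely generated.

Since $U_B$ is a finitely generated projective left module, we have
$\wh M\ot_BU_B\cong\wh{M'}$, where $M':=M\ot_BU_B$. Put $j:=n-m-1$, so that
$j\le m$. By \eqref{shapiro} and theorem \ref{teodual}, naturally in $M$,
\[
\Ext^1_{B^e}(\Omega,M)=H^{m+1}(A,M)\cong H^{m+1}(B,\wh M)
\cong H_j(B,\wh{M'}).
\]
If $H$ is finite dimensional, this functor of $M$ commutes with filtered
colimits. Otherwise, choose bases of the $I^p$ in proposition \ref{propcoind}.
The functor is then a product of functors of the form
$M\mapsto H_q(A,M\ot_BU_B)$, and each of these commutes with filtered colimits.
In both cases $\Omega$ is finitely presented, by lemma \ref{lemHR}. So $T$ is
of type $\FP_{m+1}$, and so is $A$.
\end{proof}

\section{Smash products and other extensions}

\begin{teo}\label{teomain}
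Let $H$ be a Hopf algebra with bijective antipode, and let $A\subset B$ be a
faithfully flat $H$-Galois extension, for instance $B=A\#H$. For $n\geq0$, the
following are equivalent:
\begin{enumerate}
\item $B\in\VdB(n)$, and $A$ is of type $\FP_\half$.
\item $A\in\wVdB(a)$ and $H\in\wVdB(d)$ for some $a,d$ with $a+d=n$, and
$\hd(B)<\infty$.
\end{enumerate}
When they hold, $U_B\cong U_A\ot_AB$ as $A$-$B$-bimodules. The full bimodule
structure is the one given in theorem \ref{teoweak}.
\end{teo}
\begin{proof}
Under either condition $A$ is of type $\FP_\infty$: by theorem \ref{teofin} in
the first case, and by definition in the second. Now apply theorem
\ref{teoweak}.
\end{proof}

The theorem of \cite{F} on smash products is the case $B=A\#H$, $U_H=H$ of the
first corollary; see \cite{LM} for general smash products and \cite{Zhu} for
skew Calabi--Yau $A$.

\begin{coro}\label{coroup}
If $A\in\VdB(a)$ and $H\in\VdB(d)$, then $B\in\VdB(a+d)$.
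\end{coro}
\begin{proof}
The spectral sequence \eqref{ss} gives $\hd(B)\le a+d$.
\end{proof}

\begin{ex}\label{exweak}
Let $H$ be Sweedler's four dimensional Hopf algebra, and $A=H^*$. Then $A\#H$
is a matrix algebra \cite[9.4.3]{Mo}, so it lies in $\VdB(0)$, while $A$ and
$H$ have infinite Hochschild dimension. Hence $\wVdB$ cannot be replaced by
$\VdB$ in theorem \ref{teomain}. The extension $k\subset H$ shows that the
condition $\hd(B)<\infty$ cannot be omitted.
\end{ex}

In the following situations the weak classes are not needed for $A$.

\begin{coro}\label{corocoss}
Let $H$ be cosemisimple, for instance a group algebra, and let $B\in\VdB(n)$.
Then $A$ has Van den Bergh duality if and only if it is of type $\FP_\half$.
\end{coro}
\begin{proof}
The isotypic decomposition of the comodule $B$ makes $A$ a direct summand of
$B$ as an $A$-bimodule. Since $B^e$ is projective over $A^e$, we get
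$\hd(A)\le n$.
\end{proof}

\begin{coro}\label{corograded}
Let $A$ be a connected graded algebra of type $\FP_\half$, and an $H$-module
algebra in such a way that $A_{>0}$ is $H$-stable. Then $A\#H\in\VdB(n)$ if and
only if $A\in\VdB(a)$ and $H\in\VdB(d)$ with $a+d=n$.
\end{coro}
\begin{proof}
One direction is corollary \ref{coroup}. If $A\#H\in\VdB(n)$, the left
$A\#H$-module $k=A/A_{>0}$ has projective dimension at most $n$. As $A\#H$ is
free as a left module over $A$ and over $H$, the same bound holds over these
two algebras. So $\hd(A)$ and $\hd(H)$ are finite, and theorem \ref{teomain}
applies.
\end{proof}

A group $G$ is a \emph{$PD_n$-group over $k$} if the trivial module has a
finite resolution by finitely generated projective $k[G]$-modules, and
$H^\bullet(G,k[G])$ is one dimensional and concentrated in degree $n$. By part
1 of theorem \ref{teoweak}, this is equivalent to $k[G]\in\VdB(n)$.

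\begin{coro}\label{corogroups}
Let $G$ be a $PD_n$-group over $k$, and let $N$ be a normal subgroup of type
$\FP_\half$ over $k$. Then $N$ is a $PD_a$-group over $k$ for some $a\le n$.
Moreover $G/N$ is of type $\FP_\infty$ over $k$, and $H^\bullet(G/N,k[G/N])$ is
one dimensional and concentrated in degree $n-a$.
\end{coro}
\begin{proof}
The extension $k[N]\subset k[G]$ is faithfully flat and $k[G/N]$-Galois. The
algebra $k[N]$ is of type $\FP_\half$, by corollary \ref{corodesc} for
$k\subset k[N]$. Apply theorem \ref{teomain}, corollary \ref{corocoss} and part
1 of theorem \ref{teoweak}.
\end{proof}

\begin{ex}
Let $G$ be a $PD_3$-group over $\ZZ$, and let $N\neq1$ be a finitely generated
normal subgroup of infinite index. Then $N$ is infinite cyclic or virtually a
closed surface group. For groups of $3$-manifolds this goes back to Hempel and
Jaco \cite{HJ}; for $N$ of type $\FP_2$ see \cite[Chapter 2]{Hi}.
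\end{ex}
\begin{proof}
Apply corollary \ref{corogroups} with $k=\QQ$. The group $G$ is torsion free,
so $N$ is infinite, and so is $G/N$ by assumption. Hence $a$ is $1$ or $2$. If
$a=1$, then $N$ has two ends, so it is infinite cyclic. If $a=2$, we use
Bowditch's theorem \cite{Bo} that a $PD_2$-group over $\QQ$ is virtually a
closed surface group.
\end{proof}

\section{The example $U(\mathfrak n)\#k[t]$}

We end by showing that the bound $\half$ is optimal. The construction is a Lie
algebra version of the kernels of products of free groups or surface groups,
which go back to Stallings and Bieri (see \cite{Bi}).

Let $\mathfrak s$ be the graded Lie algebra with generators $x_1,y_1,x_2,y_2$
of degree one and the relation $[x_1,y_1]+[x_2,y_2]=0$. Its enveloping algebra
$\Pi$ is Artin--Schelter regular of dimension two, with no condition on the
growth \cite{Zh}. That is, the generators and the relation give a resolution
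\begin{equation}\label{resPi}
0\to\Pi\to\Pi^4\to\Pi\to k\to0,
\end{equation}
and $\Ext^\bullet_\Pi(k,\Pi)$ is one dimensional and concentrated in degree
two. So $\Pi\in\VdB(2)$, by part 1 of theorem \ref{teoweak}.

Given $n\geq2$, write $n=2m+e$ with $e\in\{0,1\}$. Put
$\mathfrak g:=\mathfrak s^m\times k^e$, with $k^e$ in degree one. Let
$\mathfrak n$ be the kernel of the map from $\mathfrak g$ to the one
dimensional Lie algebra $kt$ which sends each of the $m$ copies of $x_1$ to
$t$, and all other generators to $0$. This map splits, so
$U(\mathfrak g)=U(\mathfrak n)\#k[t]$.

\begin{teo}
Let $A=U(\mathfrak n)$. Then $A\#k[t]\in\VdB(n)$, and $A$ is of type
$\FP_{\half-1}$ but not of type $\FP_\half$. In particular $A$ lies in no class
$\wVdB(a)$.
\end{teo}
\begin{proof}
The algebra $B=U(\mathfrak g)$ is the tensor product of $m$ copies of $\Pi$ and
$e$ polynomial rings in one variable. So $B\in\VdB(n)$, by corollary
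\ref{coroup} for trivial actions.

Since $A$ is connected graded, its minimal bimodule resolution has terms
$A\ot\Tor^A_i(k,k)\ot A$. Hence $A$ is of type $\FP_r$ if and only if
$\Tor_i^A(k,k)$ is finite dimensional for $i\le r$. As $B$ is free over $A$ and
$B\ot_Ak=k[t]$, we have $\Tor^A_\bullet(k,k)=\Tor^B_\bullet(k,k[t])$.

Resolve $k$ over $B$ by the tensor product of the resolutions over the factors.
Then $\Tor^B_\bullet(k,k[t])$ is the homology of a tensor product over $k[t]$
of $m+e$ complexes. The $m$ complexes coming from \eqref{resPi} are
\[
k[t]\xrightarrow{\ (0,\pm t,0,0)^{\mathrm T}\ }k[t]^4
\xrightarrow{\ (t,0,0,0)\ }k[t],
\]
and the remaining one, if $e=1$, is $k[t]\xrightarrow{0}k[t]$ in degrees $1$
and $0$. The displayed complex is the direct sum of $k[t]^2$, placed in degree
one, and of two shifted copies of $k[t]\xrightarrow{t}k[t]$.

Expand the tensor product accordingly. Each summand containing a factor
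$k[t]\xrightarrow{t}k[t]$ has finite dimensional homology. The only other
summand is free over $k[t]$ with zero differential; it vanishes in degrees less
than $m$, and it has rank $2^m$ in degree $m$. So $\Tor_i^A(k,k)$ is finite
dimensional for $i<m$, and infinite dimensional for $i=m=\half$.
\end{proof}

\end{document}
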